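# Persistence of synchronization on the hierarchical lattice of fixed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider noisy Kuramoto oscillators on the infinite hierarchical lattice of order $N$, with interaction strength $K_k$ at level $k$. Garlaschelli, den Hollander, Meylahn and Zeegers predicted that synchronization at high levels is governed by the tail sums $\sigma_k=\sum_{l>k}K_l^{-1}$. Their theorems concern a truncated renormalization map, which is meant to approximate the limit $N\to\infty$. We prove bounds of the predicted form for the actual dynamics, for every fixed $N\ge2$.

There are three conclusions. (I) If $\sum_kK_k^{-1}=\infty$, global synchronization is lost. (II) If $K_k$ grows at least like a sufficiently high power of $k$ and $K_1$ is large, a system started near the aligned state stays synchronized for all time. (III) In that case the synchronization level of a $k$-block eventually exceeds the global level by an amount of exact order $\sigma_k$. For geometric sequences $(K_k)$ this determines the threshold growth rate.

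## 1 Introduction

A population of oscillators that is prepared in phase need not remain so. Noise makes the phase of each community wander, and large communities are coupled to each other only weakly. Garlaschelli, den Hollander, Meylahn and Zeegers [12] studied this competition on the hierarchical lattice. They let the order $N$ tend to infinity at a fixed level, conjectured a multi-scale limit, and analysed an approximation of it. Here we keep $N$ fixed and follow the infinite system over all levels and all times.

Sections 1.1–1.3 describe the model and earlier work. Section 2 states the results, and Section 3 proves loss of synchronization. Section 4 contains equilibrium estimates, which Section 5 uses in an induction over scales to prove persistence. Appendix A supplies a rough logarithmic Sobolev inequality for small blocks.

### 1.1 Hierarchical Kuramoto model

Fix $N\ge2$. Let $\Omega_N$ be the set of sequences in $\{0,\dots,N-1\}^{\mathbb N_0}$ with finitely many non-zero entries. Let $d(x,y)$ be the least index from which $x$ and $y$ agree. A *$k$-block* is a ball of radius $k$ and has $N^k$ sites. We write $B_k$ for the $k$-block containing $0$.

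The model of [12], with unit noise strength, is

$$d\theta_x=\sum_{y\ne x}J_{xy}\sin(\theta_y-\theta_x)\,dt+dW_x,\qquad J_{xy}=\frac{K_{d(x,y)}}{N^{2d(x,y)-1}}.\tag{1.1}$$

The $W_x$ are independent Brownian motions, and the initial phases are i.i.d. with law $\rho$ on $(-\pi,\pi]$. Throughout we assume that $K_k>0$ and that, for some $\gamma<1$,

$$K_{k+1}\le\gamma NK_k,\qquad k\ge1.\tag{1.2}$$

Then $\sum_yJ_{xy}<\infty$, and (1.1) has a unique solution.

### 1.2 Synchronization levels

Put $s_x=e^{\mathrm i\theta_x}$. Let $m_B$ be the average of $s$ over a block $B$, and let $m_k=m_{B_k}$. Define

$$R^{[k]}(t)=\big(E|m_k(t)|^2\big)^{1/2},\qquad R^{[\infty]}(t)=\lim_{k\to\infty}R^{[k]}(t).$$

Section 3.1 shows that

$$R^{[\infty]}(t)=|Es_0(t)|,\qquad R^{[k]}(t)^2-R^{[\infty]}(t)^2=\operatorname{Var}m_k(t).\tag{1.3}$$

Thus $R^{[\infty]}(t)$ also measures how well a single oscillator remembers the initial direction.

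### 1.3 Earlier work

For the truncated map, [12, Section 2.3] shows that $\sum K_k^{-1}\ge4$ forces loss of synchronization and that $\sum K_k^{-1}\le1/\sqrt2$ prevents it. It also shows that $\frac14\sigma_k\le R^{[k]}-R^{[\infty]}\le\sqrt2\,\sigma_k$ when all levels are synchronized. The link with (1.1) rests on a conjecture and on the truncation. The conjecture extends the mean-field theorem of Bertini, Giacomin and Poquet [4]. A related hierarchical mean-field limit, for two-valued spins, is studied in [8].

Equation (1.1) is the Langevin dynamics of a hierarchical rotator model. Its equilibrium theory goes back to Dyson [10], Kunz and Pfister [15], and Bleher and Major [5]. Spectral gaps of hierarchical models near criticality were obtained by Bauerschmidt and Bodineau [3].

Equilibrium order does not imply that an ordered initial state stays ordered. For Ising spins started from the plus state this follows from monotonicity, and biased initial states on trees are treated in [7]. The rotator dynamics is not monotone, and the direction of order can be rotated at no cost in energy. We know of no earlier proof that it retains this direction for all time on a hierarchical lattice of fixed order.

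## 2 Main results

Section 2.1 states the results. Section 2.2 describes their limitations and the idea of the proof.

### 2.1 Loss and persistence of synchronization

Write $\sigma_k=\sum_{l>k}K_l^{-1}$. Let $\sigma_k(t)$ be the same sum restricted to those $l$ with $N^{l-1}/K_l\le t$.

**Theorem 2.1 (Loss of synchronization).** *There is $c=c(N,\gamma)>0$ such that, for every $\rho$, $k\ge0$ and $t\ge0$,*

$$R^{[k]}(t)^2-R^{[\infty]}(t)^2\ge c\,R^{[\infty]}(t)^2\,\sigma_k(t).$$

*In particular, $R^{[\infty]}(t)\to0$ as $t\to\infty$ whenever $\sum_kK_k^{-1}=\infty$.*

The next theorem is the main result.

**Theorem 2.2 (Persistence of synchronization).** *For every $N\ge2$ and $\gamma<1$ there are $p,C<\infty$ with the following property. Let $K_k=K\kappa_k$, where*

$$\kappa_1=1,\qquad\kappa_k\le\kappa_{k+1}\le\gamma N\kappa_k,\qquad\kappa_k\ge k^p\ \text{ for all large }k.$$

*Then there is $K_*$ such that, for all $K\ge K_*$ and all symmetric $\rho$ with $\int e^{K\theta^2}\rho(d\theta)\le e$, the following hold.*

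*(a) For all $k\ge0$ and $t\ge0$,*

$$R^{[k]}(t)^2-R^{[\infty]}(t)^2\le C\sigma_k.$$

*In particular, $R^{[\infty]}(t)^2\ge1-C\sigma_0\ge\frac14$ for all $t$.*

*(b) The mean $Es_0(t)$ converges to a limit $R_*>0$, and*

$$|Es_0(t)-R_*|\le C\sum_{l\ge k}K_l^{-1/2}\qquad\text{for }k\ge1,\ t\ge N^k/K_k.$$

The aligned state $\rho=\delta_0$ is admissible for every $K$. The two theorems together give the counterpart, for (1.1) itself, of the bounds in [12].

**Corollary 2.3 (Synchronization levels and threshold).**

*(a) In the setting of Theorem 2.2 there are $c,C>0$, depending only on $N$ and $\gamma$, such that for every $k\ge0$,*

$$c\,\sigma_k\le\liminf_{t\to\infty}\big[R^{[k]}(t)-R^{[\infty]}(t)\big]\le\sup_{t\ge0}\big[R^{[k]}(t)-R^{[\infty]}(t)\big]\le C\sigma_k.$$

*(b) Let $K_k=K\lambda^{k-1}$ with $0<\lambda<N$, and let $\rho=\delta_0$. If $\lambda\le1$, then $R^{[\infty]}(t)\to0$ for every $K$. If $\lambda>1$, then $\inf_tR^{[\infty]}(t)>0$ for all large $K$.*

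### 2.2 Discussion

Theorem 2.2 establishes the third universality class of [12], in which synchronization survives at all levels. It uses no conjecture, no truncation and no limit in $N$. It does not cover every summable sequence $(K_k^{-1})$, small $K$, or widely spread initial phases. The constants are not explicit.

The displacement of a block phase is bounded in terms of the free energy that the block releases. We show that an $n$-block has only $O(1)$ free energy available at times of order $N^n/K_n$. Its phase therefore moves by $O(K_n^{-1/2})$ on that time scale, which is summable in $n$. There are two obstacles.

- Misaligned sub-blocks store energy and relax slowly. They occur at every level somewhere in the lattice, so they cannot all be excluded. We control them by a Rényi divergence whose order deteriorates by a summable amount from level to level.
- Energy released at one level could drive the phases at the next level, and so create new energy. This feedback is weak because internal forces exert no net torque.

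Several ingredients are borrowed. Theorem 2.1 is a dynamical version of the Mermin–Wagner argument [17]. Lemma 4.1 is Gaussian domination [11]. Proposition 4.4 uses the auxiliary field of [2] and the two-scale decomposition of [13]. Lemma 5.1 is a relative entropy argument of the kind used for propagation of chaos [14].

## 3 Isolated blocks and loss of synchronization

Section 3.1 reduces the model to finite blocks. Section 3.2 proves Theorem 2.1. From now on $C,c>0$ denote constants that depend only on $N$ and $\gamma$.

### 3.1 The hierarchical Laplacian

Let $\Pi_k$ denote averaging over $k$-blocks. On a finite block put $\langle f,g\rangle=\operatorname{Re}\sum_x\bar f_xg_x$, with norm $\|\cdot\|$. The operator $(\Delta f)_x=\sum_yJ_{xy}(f_x-f_y)$ equals

$$\Delta=\sum_{k\ge1}b_k(\Pi_{k-1}-\Pi_k),\qquad b_k=N^{1-k}K_k+(1-N^{-1})\sum_{l>k}N^{1-l}K_l.$$

By (1.2),

$$N^{1-k}K_k\le b_k\le\frac{N^{1-k}K_k}{1-\gamma},\qquad b_{k+1}\le\gamma b_k.\tag{3.1}$$

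Put $b_0=b_1/\gamma$, $\tau_k=1/b_k$ and $\mathcal K_k=N^kb_k$. Thus $\mathcal K_k$ is comparable to $K_k$, and $\mathcal K_0$ to $K_1$. In the setting of Theorem 2.2 we also have $b_{k+1}\ge b_k/N$, so $\mathcal K_k$ is non-decreasing.

If $c_1\ge\dots\ge c_n\ge0$, summation by parts shows that $\sum_{k\le n}c_k(\Pi_{k-1}-\Pi_k)$ is a graph Laplacian. Its conductances are non-negative and depend only on the distance. This applies to

$$\Delta_n=\sum_{k=1}^nb_k(\Pi_{k-1}-\Pi_k).$$

The *isolated $n$-block* is the diffusion on $B_n$ given by

$$d\theta=-\nabla V_n\,dt+dW,\qquad V_n=\tfrac12\langle s,\Delta_ns\rangle,\qquad\partial_xV_n=\operatorname{Im}\big(\bar s_x(\Delta_ns)_x\big),$$

with initial phases i.i.d. with law $\rho$. Let $P_n$ be its path law and $\mu_{n,t}$ its law at time $t$. It is reversible with respect to $\nu_n\propto e^{-2V_n}d\theta$.

Run all $n$-blocks in isolation, with the same noise and initial data as (1.1). The drifts differ by at most $Cb_{n+1}$, so by Gronwall's inequality the phases differ by at most $Cb_{n+1}te^{Cb_1t}$. This tends to $0$ as $n\to\infty$. Hence it suffices to prove estimates for isolated blocks uniformly in $n$. The law of large numbers for the independent $n$-blocks also gives $m_k(t)\to Es_0(t)$ in $L^2$ as $k\to\infty$, which proves (1.3).

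### 3.2 Proof of Theorem 2.1

Work in an isolated $n$-block with $n$ large. Let $G$ be smooth, and let $\alpha$ be a deterministic Lipschitz path in $\mathbb R^{B_n}$ with $\alpha(0)=0$. We have Bismut's identity

$$E\big[\alpha(t)\cdot\nabla G(\theta(t))\big]=E\Big[G(\theta(t))\int_0^t(\dot\alpha+\nabla^2V_n\,\alpha)\cdot dW\Big].\tag{3.2}$$

It follows by applying Itô's formula to $g$ and $\alpha\cdot\nabla g$, where $g$ solves the backward equation with final value $G$.

Take $G=m_k$ and

$$\alpha(t')=\sum_lK_l^{-1}\big(1-b_l(t-t')\big)^+\,1_{B_{l-1}},$$

summed over the indices in $\sigma_k(t)$. These satisfy $\tau_l\le t$, so $\alpha(0)=0$. The left side of (3.2) equals $\mathrm i\,\sigma_k(t)Em_k(t)$.

For any set $B$ we have $|\nabla^2V_n1_B|\le|\Delta_n1_B|$ at every site. Moreover $\|\Delta_n1_{B_{l-1}}\|\le b_lN^{(l-1)/2}$. Therefore

$$\|\dot\alpha+\nabla^2V_n\alpha\|\le C\sum_lN^{-l/2}\,1\{t-t'\le\tau_l\}.$$

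The time integral of the square is at most $C\sum_lN^{-l}\tau_l\le C\sigma_k(t)$. Cauchy–Schwarz in (3.2) gives $\sigma_k(t)|Em_k(t)|^2\le C\operatorname{Var}m_k(t)$. Let $n\to\infty$ and use (1.3). ∎

## 4 Equilibrium estimates

We now work in the setting of Theorem 2.2. Section 4.1 fixes notation and scales. Section 4.2 gives three basic lemmas, and Section 4.3 bounds entropy by its rate of dissipation.

### 4.1 Notation and scales

Write $H(\cdot|\cdot)$ for relative entropy. For $\mu=f\nu$ put $\mathcal I(\mu)=\mu(\|\nabla\log f\|^2)$. We use the sub-Gaussian norm $\|X\|_*=\inf\{a:Ee^{|X|^2/a^2}\le e\}$. By the variational formula for entropy, under a law $P$,

$$\|X\|_*\le a\iff E^Q|X|^2\le a^2\big(1+H(Q|P)\big)\ \text{ for all }Q.\tag{4.1}$$

For $\mu=f\nu_n$, $\Lambda>1$ and $\omega=1/(\Lambda-1)$, the same formula gives two expressions for the Rényi divergence:

$$\mathcal R_\Lambda(\mu)=\omega^{-1}\log\mu(f^\omega)=\sup_{\mu'}\big\{H(\mu'|\nu_n)-\Lambda H(\mu'|\mu)\big\}.\tag{4.2}$$

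It is additive for products and non-increasing in $\Lambda$. By Jensen's inequality it is non-increasing along the dynamics.

In Section 5 we choose large constants $D,L,A,\Lambda,\Gamma$, in this order, and then a small $\epsilon$. All depend only on $N$ and $\gamma$, and $L$ is an integer. Generic constants $C$ do not depend on $L,A,\Lambda,\Gamma,\epsilon$. A subscript, as in $C_\Gamma$, allows dependence on that constant and on those chosen before it. Finally $K$ is taken large, depending on all of these and on $(\kappa_k)$, but not on $n$.

Define

$$T_k=\tau_k/\Gamma,\qquad\ell_n=n+\log K,\qquad d_n=L\lceil\log_2\ell_n\rceil,\qquad k_n=\begin{cases}0,&n\le6d_n,\\n-4d_n,&n>6d_n.\end{cases}$$

Put $q=26L\log_2N$, so that $N^{13d_n}\le\ell_n^q$. Put $M=M_n=\ell_n^{q+2}$ and $p=3q+13$.

Let $i=i_n$ be $0$ if $\sigma_0\le\ell_n^{-q-3}$, and $\lceil n^{1/3}\rceil$ otherwise. In the second case $K$ is at most a constant times $\ell_n^{q+3}$. So for large $K$ the level $n$ is large, $n\ge\ell_n/2$, $k_n\ge n/2$, and $\log K\le n^{1/3}$. Also $\sigma_i\le i^{1-p}\le n^{-q-4}$. In both cases,

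$$i\le k_n,\qquad\sigma_i\le\ell_n^{-q-3},\qquad\mathcal K_n\ge\mathcal K_i\ge c\,\ell_n^{q+3}.\tag{4.3}$$

The set of good configurations is

$$\mathcal G_\epsilon=\{\,|m_B-1|\le\epsilon\text{ for every }i\text{-block }B\subset B_n\,\}.$$

### 4.2 Basic properties

**Lemma 4.1.** *Under $\nu_n$, every $k$-block $B\subset B_n$ satisfies $\|m_B-m_n\|_*^2\le C\sum_{k<l\le n}K_l^{-1}$.*

*Proof.* For $g\in\mathbb C^{B_n}$ let $Z(g)=\int e^{-\langle s-g,\Delta_n(s-g)\rangle}d\theta$. Fix a block and freeze the spins outside it. Its $N$ sub-blocks all interact with the outside in the same way. Let $S_r$ be the sum of $s-g$ over the $r$-th sub-block. Up to factors involving a single sub-block, their mutual interaction is $\exp(J|S_1+\dots+S_N|^2)$ with $J\ge0$.

Write this as a Gaussian average over $\xi$ of $\prod_re^{\operatorname{Re}(\bar\xi S_r)}$, and apply Hölder's inequality. We get $Z(g)\le\max_rZ(g^{(r)})$, where $g^{(r)}$ copies the values of $g$ on the $r$-th sub-block onto the others. Do this for all 1-blocks, then for all 2-blocks, and so on. The end result is a constant function, so $Z(g)\le Z(0)$. Equivalently,

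$$\nu_n(e^{\langle g,s\rangle})\le e^{\langle g,\Delta_n^{-1}g\rangle/4}\qquad\text{whenever }\textstyle\sum_xg_x=0.$$

Take $g=\xi(N^{-k}1_B-N^{-n})$ with $\xi\in\mathbb C$. By (3.1), $\langle g,\Delta_n^{-1}g\rangle\le|\xi|^2\sum_{k<l\le n}K_l^{-1}$. ∎

**Lemma 4.2.** *Let $m$ be the average spin of a finite system of rotators with ferromagnetic pair interaction and no field. Put $\Psi(r)=\log Ee^{r\operatorname{Re}m}$. On $(0,\infty)$, the function $\Psi'(r)/r$ is decreasing and $\Psi''(r)\le2/(3r)$.*

*Proof.* The Lee–Yang theorem for rotators [9, 16] states that all zeros of $r\mapsto Ee^{r\operatorname{Re}m}$ are imaginary. This function is even and of exponential type. So Hadamard's theorem gives

$$g(r):=\Psi'(r)/r=\sum_k\frac2{r^2+y_k^2}$$

with $y_k$ real. Termwise, $g(r)-g(2r)\le-\frac32rg'(r)$. Since $\Psi'\le1$, we obtain $\Psi''=g+rg'\le\frac13g(r)+\frac23g(2r)\le2/(3r)$. ∎

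**Lemma 4.3.** *If $z\ge\frac12$ and $\Phi$ is a bounded function invariant under global rotations, then for every $\mu$,*

$$H(\mu|\nu_n)-\tfrac12\log\mathcal K_n\ge\mu(\Phi)-\log\nu_n(e^\Phi)-\mathcal K_n\,\mu(|m_n-z|^2)-C.$$

*Proof.* Since $|re^{\mathrm i\alpha}-z|\ge z|\sin\alpha|$, averaging over rotations gives $\nu_n(e^{\Phi-\mathcal K_n|m_n-z|^2})\le C\mathcal K_n^{-1/2}\nu_n(e^\Phi)$. Apply the entropy inequality. ∎

### 4.3 Entropy and dissipation

**Proposition 4.4.** *There are $C_1,\epsilon_1>0$, depending only on $N$ and $\gamma$, such that the following holds for large $K$. Let $k_n\le j\le n$. Let $\mu=f\nu_n$, with $f$ smooth and positive, satisfy $\mu(\mathcal G_{\epsilon_1}^c)\le e^{-M}$ and $\mu((\log^+f)^2)\le M^3$. Then*

$$H(\mu|\nu_n)-\tfrac12\log\mathcal K_n\le C_1\Big[\tau_j\,\mathcal I(\mu)+b_j\,\mu\big(\|\Pi_j\operatorname{Im}s\|^2\big)+N^{2(n-j)}\Big].$$

*Proof.* We treat $i\ge1$. For $i=0$ the same proof applies with $\phi=s$, $\varrho\equiv1$ and $\Delta'=\Delta_n$, omitting the radial and conditional terms.

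**1. Auxiliary field.** Write $\Delta_n=\Delta^{\rm in}+b_i-\mathcal J$, where

$$\Delta^{\rm in}=\sum_{k<i}(b_k-b_i)(\Pi_{k-1}-\Pi_k),\qquad\mathcal J=\sum_{k=i}^{n-1}(b_k-b_{k+1})\Pi_k+b_n\Pi_n.$$

Given $\theta$, let $\phi$ be the complex Gaussian field, constant on $i$-blocks, with density proportional to

$$\exp\big(-b_i^2\langle\phi,\mathcal J^{-1}\phi\rangle+2b_i\langle\phi,s\rangle\big).$$

Its mean $\mathcal Js/b_i$ is a convex combination of block averages at levels at least $i$. Its covariance is at most $1/(2b_i)$ with respect to $\langle\cdot,\cdot\rangle$. So each real component of $\phi_B$ has variance at most $1/(2\mathcal K_i)$.

Let $\hat\nu$ and $\hat\mu=f\hat\nu$ be the joint laws of $(\theta,\phi)$ obtained from $\nu_n$ and $\mu$. Let $\bar\nu$ and $\bar f\bar\nu$ be their $\phi$-marginals. Under $\hat\nu(\cdot|\phi)$ the $(i-1)$-blocks are independent, with interaction $\Delta^{\rm in}$ and field $2b_i\phi$.

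On functions constant on $i$-blocks we have $b_i^2\mathcal J^{-1}=b_i+\Delta'$. Here $\Delta'$ has eigenvalue $b_ib_k/(b_i-b_k)\in[b_k,Cb_k]$ at level $k>i$, and it kills constants. These eigenvalues decrease, so $\Delta'$ is the restriction of a graph Laplacian of norm at most $Cb_i$.

In the coordinates $\phi_B=\varrho_Be^{\mathrm i\psi_B}$, the law $\bar\nu$ has density proportional to

$$\exp\Big(-\langle\phi,\Delta'\phi\rangle-\sum_Bw_0(\varrho_B)\Big),\qquad w_0(\varrho)=\mathcal K_i\varrho^2-\Psi(2\mathcal K_i\varrho)-\log\varrho.$$

Here $\Psi$ is the function of Lemma 4.2 for an $i$-block with interaction $\Delta^{\rm in}$. That lemma gives $w_0''\ge\mathcal K_i/2$ for $\varrho\ge8/9$.

Let $G$ be the box on which $|\varrho_B-1|\le4\epsilon_1$ and $|\psi_B|\le4\epsilon_1$ for all $B$. Put $U=b_j\|\Pi_j\operatorname{Im}\phi\|^2$. By (4.3) and the Gaussian description of $\phi$,

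$$\hat\nu(\phi\notin G\,|\,\theta)\le e^{-M}\ \text{ on }\mathcal G_{\epsilon_1},\qquad\hat\nu(U|\theta)\le b_j\|\Pi_j\operatorname{Im}s\|^2+N^{n-j}.\tag{4.4}$$

**2. Convexity.** Differentiate along a straight line in $G$ with velocity $(\dot\varrho,\dot\psi)$. Use the identity

$$|\phi_x-\phi_y|^2=(\varrho_x-\varrho_y)^2+2\varrho_x\varrho_y\big(1-\cos(\psi_x-\psi_y)\big).$$

For small $\epsilon_1$ its second derivative is at least $(\dot\psi_x-\dot\psi_y)^2-C\epsilon_1^2(\dot\varrho_x^2+\dot\varrho_y^2)$. Hence

$$\langle\phi,\Delta'\phi\rangle''\ge b_j\|(1-\Pi_j)\dot\psi\|^2-C\epsilon_1^2b_i\|\dot\varrho\|^2.$$

For $\xi=\varrho\sin\psi$ we have $|\xi|\le C\epsilon_1$, $|\dot\xi-\dot\psi|\le C\epsilon_1(|\dot\varrho|+|\dot\psi|)$ and $|\ddot\xi|\le C(\dot\varrho^2+\dot\psi^2)$. So

$$U''\ge b_j\|\Pi_j\dot\psi\|^2-C\epsilon_1b_j(\|\dot\varrho\|^2+\|\dot\psi\|^2).$$

Let $\pi=Z^{-1}1_Ge^{-U}\bar\nu$. For small $\epsilon_1$, the Hessian of the potential of $\pi$ is at least $\frac14(b_i\|\dot\varrho\|^2+b_j\|\dot\psi\|^2)$. The Bakry–Émery criterion on a convex set [6] now gives, for every probability density $g$ with respect to $\pi$,

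$$H(g\pi|\pi)\le2\int\mathcal D(\log g)\,g\,d\pi,\qquad\mathcal D(h)=\sum_B\Big[\frac{(\partial_{\varrho_B}h)^2}{\mathcal K_i}+\frac{(\partial_{\psi_B}h)^2}{b_jN^i}\Big].\tag{4.5}$$

Also $\mathcal D(U)\le CU$ on $G$.

**3. Normalization.** Let $\mathcal A=\{|\arg m_n|\le\mathcal K_n^{-1/2}\}$. By rotation invariance, $\nu_n(\mathcal A)\ge c\mathcal K_n^{-1/2}$ and $\mathcal A$ is independent of all rotation-invariant functions. Lemma 4.1, used with $k=i$ and $k=0$, together with (4.3) and (4.4), gives $\hat\nu(\phi\in G|\mathcal A)\ge\frac12$. Used with $k=j$, it gives

$$\hat\nu(U|\mathcal A)\le Cb_jN^n\frac{n-j}{K_{j+1}}+\frac{b_j}{b_n}+N^{n-j}\le CN^{2(n-j)}.$$

Jensen's inequality on $\mathcal A\cap\{\phi\in G\}$ yields

$$-\log Z\le\tfrac12\log\mathcal K_n+CN^{2(n-j)}.\tag{4.6}$$

**4. Decomposition.** We have $H(\mu|\nu_n)=\mathcal E+\bar\nu(\bar f\log\bar f)$, where $\mathcal E$ is the mean relative entropy of $\theta$ given $\phi$. Apply Lemma A.1 in each $(i-1)$-block, tensorize, and average its constant over the Gaussian law of $\phi$ given $\theta$. This gives $\mathcal E\le e^{Ci^2}K^{Ci}\mathcal I(\mu)$.

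Recall that $i=\lceil n^{1/3}\rceil$, $\log K\le n^{1/3}$ and $j\ge n/2$. Since $\tau_j\ge c\gamma^{-j}/K$, it follows for large $K$ that

$$\mathcal K_i\,\mathcal E\le\tau_j\,\mathcal I(\mu).\tag{4.7}$$

By (4.4), $\hat\mu(\phi\notin G)\le2e^{-M}$. Jensen's inequality and Cauchy–Schwarz give

$$\bar\nu(1_{G^c}\bar f\log\bar f)\le\hat\mu(1_{\{\phi\notin G\}}\log^+f)\le1.$$

Apply (4.5) to the law $\bar f\bar\nu$ conditioned on $G$. Since $U\ge0$ and $Z\le1$, we get

$$\bar\nu(1_G\bar f\log\bar f)\le C\hat\mu\big(1_G\,\mathcal D(\log\bar f)\big)+C\hat\mu(U)-\log Z.\tag{4.8}$$

It remains to bound $\mathcal D(\log\bar f)$. Rotating $\phi_B$ rotates all spins in $B$, so

$$\partial_{\psi_B}\log\bar f=\hat\mu\Big(\sum_{x\in B}\partial_x\log f\,\Big|\,\phi\Big).$$

By Cauchy–Schwarz the angular terms contribute at most $\tau_j\mathcal I(\mu)$.

Next, $\partial_{\varrho_B}\log\bar f$ is $2\mathcal K_i$ times the difference between the conditional means of $\operatorname{Re}(e^{-\mathrm i\psi_B}m_B)$ under $\hat\mu$ and $\hat\nu$. By Pinsker's inequality and superadditivity of entropy, the radial terms contribute at most $8\mathcal K_i\mathcal E$. Combining (4.4) and (4.6)–(4.8) completes the proof. ∎

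## 5 Multi-scale analysis

Section 5.1 compares a block with independent sub-blocks at early times. Section 5.2 bounds displacements by dissipated entropy. Section 5.3 carries out the induction, and Section 5.4 proves Theorem 2.2.

### 5.1 Decoupling

Let $z_n(t)$ be the mean of $m_n(t)$ under $P_n$. It is real because $\rho$ is symmetric. Under $P_n$ define

$$D_n(t)=\mathcal K_n^{1/2}\sup_{t'\le t}\|m_n(t')-z_n(t')\|_*.$$

Let $P_{n,j}$ be the law under which the $j$-blocks of $B_n$ are isolated and independent.

**Lemma 5.1.** *Let $j\le n$, $0<\eta\le\frac12$ and $b_jtD_j(t)^2\le\eta^2$. Let $Q$ be a path law on $[0,t]$ with $\beta=H(Q|P_n)<\infty$, and put $\beta'=H(Q|P_{n,j})$. Then:*

*(a) $b_jE^Q\|\Pi_j(s(t')-z_j(t'))\|^2\le D_j(t)^2(N^{n-j}+\beta')$ for all $t'\le t$.*

*(b) $\beta'\le(1+4\eta)\beta+2\eta N^{n-j}$.*

*(c) If $2\eta N^{n-j}\le1$, then under $P_n$ we have $\mathcal K_n^{1/2}\|m_n(t)-z_j(t)\|_*\le C\gamma^{(n-j)/2}D_j(t)$.*

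*Proof.* (a) The random variable on the left equals $\mathcal K_j\sum_B|m_B-z_j|^2$, summed over $j$-blocks. The terms are independent under $P_{n,j}$. Apply the entropy inequality.

(b) The drifts of $P_n$ and $P_{n,j}$ differ by a bounded vector $w$ with $\|w\|\le b_j\|\Pi_j(s-z_j)\|$. By (a), $E^Q\int\|w\|^2\le\eta^2(N^{n-j}+\beta')$. Girsanov's formula gives

$$\beta'=\beta+E^Q\Big[\int w\cdot dW+\tfrac12\int\|w\|^2\Big],$$

where $W$ is the driving noise under $P_n$. The entropy inequality for the exponential martingale of $w/\eta$ gives

$$E^Q\int w\cdot dW\le\eta\beta+\frac1{2\eta}E^Q\int\|w\|^2.$$

Hence $\beta'\le(1+\eta)\beta+\eta(N^{n-j}+\beta')$, and $\beta'$ is finite because $w$ is bounded. This proves (b).

(c) Independent centred variables satisfy $\|\sum X_r\|_*^2\le C\sum\|X_r\|_*^2$ [19, Section 2.6]. So under $P_{n,j}$,

$$\mathcal K_n\|m_n-z_j\|_*^2\le C(b_n/b_j)D_j(t)^2.$$

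Transfer this to $P_n$ using (4.1) and the bound $\beta'\le3\beta+1$. ∎

### 5.2 Conditioned dynamics

A *conditioned law* is a law $Q=P_n(\,\cdot\,|\,\theta(T)\in\mathcal B)$ on $[0,T]$, with $\mathcal B$ a Borel set of positive probability. Its *cost* is

$$\beta=-\log\mu_{n,T}(\mathcal B)=H(Q|P_n).$$

By Doob's transform, $Q$ has an additional drift $u$, smooth before time $T$, with $E^Q\int_0^T\|u\|^2\le2\beta$.

Write $Q_t=f_t\nu_n$ for its marginals. They satisfy $Q_t\le e^\beta\mu_{n,t}$, and they solve the continuity equation with velocity $v=u-\frac12\nabla\log f_t$. The function

$$F(t)=H(Q_t|\nu_n)-\tfrac12\log\mathcal K_n$$

is continuous on $(0,T]$, and $F'=E^Q[v\cdot\nabla\log f_t]$. Therefore

$$F'\le-\tfrac14\mathcal I(Q_t)+E^Q\|u\|^2,\qquad\int_a^tE^Q\|v\|^2\le8\beta+2F(a)-2F(t).\tag{5.1}$$

**Lemma 5.2.** *Let $j\le n$, $z\in[\frac12,1]$, $\vartheta\ge1/\Gamma$ and $0<a\le t\le\min(T,\vartheta\tau_j)$. Put*

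$$Y(t)=b_jE^Q\|\Pi_j(s(t)-z)\|^2.$$

*Let $\epsilon'=4$. If $j\ge i$ and $Q_{t'}(\mathcal G_\epsilon^c)\le e^{-M}$ for all $t'\in[a,t]$, one may instead take $\epsilon'=2\epsilon$. If $\epsilon'\vartheta e^{2\vartheta+2}\le\frac14$, then*

$$Y(t)\le Ce^{2\vartheta}\Big[Y(a)+\vartheta\big(N^{n-j}+\beta+\epsilon'F(a)^+\big)\Big].$$

*Proof.* Put $w=\Pi_j(s-z)$ and $\lambda=b_j/\vartheta$. The continuity equation gives

$$\frac d{dt}E^Q\|w\|^2=2E^Q\sum_x(\operatorname{Im}w_x)\,v_x+2E^Q\sum_x\operatorname{Re}\big(\mathrm i\bar w_x(s_x-1)\big)v_x.\tag{5.2}$$

Integration by parts turns the first term into

$$2E^Q\sum_x(\operatorname{Im}w_x)(u_x-\partial_xV_n)+N^{-j}E^Q\sum_x\cos\theta_x.$$

The function $w$ is constant on $j$-blocks, and the interactions at levels up to $j$ are invariant under rotation of each $j$-block. So those interactions contribute nothing to this sum. The remaining ones involve $(\Delta_n-\Delta_j)s=(\Delta_n-\Delta_j)w$, whose norm is at most $b_j\|w\|$. Thus the first term of (5.2) is at most

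$$(2b_j+\lambda)E^Q\|w\|^2+\lambda^{-1}E^Q\|u\|^2+N^{n-j}.$$

The second term is at most

$$\frac\lambda{\epsilon'}E^Q\sum_x|w_x|^2|s_x-1|^2+\frac{\epsilon'}\lambda E^Q\|v\|^2.$$

For $\epsilon'=4$ the first summand here is at most $\lambda E^Q\|w\|^2$. On $\mathcal G_\epsilon$, every $j$-block $B$ satisfies

$$\sum_{x\in B}|s_x-1|^2=2N^j(1-\operatorname{Re}m_B)\le2\epsilon N^j.$$

So for $\epsilon'=2\epsilon$ the same bound holds up to an error $8\lambda\epsilon^{-1}N^ne^{-M}$, which is at most $1$ for large $K$.

Gronwall's inequality now gives

$$Y(t)\le e^{2\vartheta+2}\Big[Y(a)+\vartheta\Big(2\beta+2N^{n-j}+\epsilon'\int_a^tE^Q\|v\|^2\Big)\Big].$$

Insert (5.1). Lemma 4.3 with $\Phi=0$ gives $-F(t)\le C+Y(t)$, because $\mathcal K_n|m_n-z|^2\le b_j\|w\|^2$. The resulting multiple of $Y(t)$ is at most $\frac12Y(t)$ and can be absorbed. ∎

### 5.3 Induction over the levels

Put $\zeta_n(t)=z_0(t)$ for $n<L$, and $\zeta_n(t)=z_{n-L}(t\wedge T_{n-L})$ for $n\ge L$. Put

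$$\Lambda_n=\tfrac12\Lambda\prod_{k=0}^{n-1}(1+6\ell_k^{-2}).$$

For large $K$ we have $\Lambda_n\le\Lambda$ for all $n$.

**Proposition 5.3.** *The constants can be chosen so that the following hold for large $K$.*

*(i) For $n\ge0$ and $t\le T_n$, under $P_n$,*

$$\mathcal K_n^{1/2}\|m_n(t)-\zeta_n(t)\|_*\le D/2.$$

*(ii) For $n\ge L$ and $t\ge T_{k_n}$,*

$$\mathcal R_{\Lambda_n}(\mu_{n,t})\le\tfrac12\log\mathcal K_n+C_\Gamma N^{2(n-k_n)}.$$

*(iii) For $n\ge L$ and $k_n+d_n\le j\le n$,*

$$\mathcal R_{\Lambda_{n+1}}(\mu_{n,T_j})\le\tfrac12\log\mathcal K_n+C_\Gamma'N^{2(n-j)}.$$

*Proof.* **Start of the induction.** An isolated 0-block is a Brownian motion. The assumption on $\rho$ gives $\|s_0(t)-1\|_*\le K^{-1/2}+C\sqrt t$. If $\Gamma\ge N^L$, then for $t\le T_L$ we have $b_0t\le N^L/\Gamma\le1$. Hence $D_0(t)\le C$ and $|z_0(t)-1|\le CK^{-1/2}$.

For large $\Gamma$, Lemma 5.1(c) applies with $j=0$ and $\eta=N^{-L}/2$. It gives (i) for $n<L$, with a constant $D\ge1$ that depends only on $N$ and $\gamma$. This fixes $D$.

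Now let $n\ge L$, and assume the claims at all lower levels. Write $\ell=\ell_n$ and $d=d_n$. For $j<n$ and $t\le T_j$, claim (i) implies

$$D_j(T_j)\le D,\qquad|z_j(t)-1|\le C\sum_kK_k^{-1/2}\le\epsilon/4.\tag{5.3}$$

Take $\Gamma\ge4D^2N^{2L}$. For large $L$, Lemma 5.1(c) gives, for $j\le n-L$ and $t\le T_j$,

$$\mathcal K_{j+L}^{1/2}\|m_{j+L}(t)-z_j(t)\|_*\le C\gamma^{L/2}D_j(t)\le\tfrac14D_j(t),\qquad D_{j+L}(t)\le\tfrac12D_j(t).\tag{5.4}$$

In particular, (i) holds at level $n$ for $t\le T_{n-L}$.

**Step 1: proof of (ii).** It suffices to take $t=T_{k_n}$. By (4.2), we must bound $H(Q_t|\nu_n)-\Lambda_n\beta$ for all path laws $Q$, where $\beta=H(Q|P_n)$.

Suppose first that $n\le6d$, so $t=T_0$. Use Lemma 5.1 with $j=0$ and $\eta=\frac12$. Under $P_{n,0}$ the Lebesgue density at time $t$ is at most $(C\Gamma b_0)^{N^n/2}$. Parts (a) and (b) give $E^Q[2V_n]\le C(N^n+\beta)$. Since $2V_n\ge b_0N^{-2n}\sum_x|s_x-s_0|^2$, we also have

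$$\int e^{-2V_n}d\theta\le2\pi\,(CN^{2n}/b_0)^{(N^n-1)/2}.$$

Adding these three contributions gives

$$H(Q_t|\nu_n)\le\tfrac12\log b_0+C_\Gamma N^{2n}+C\beta.$$

This proves (ii), provided $\Lambda\ge2C$.

Suppose next that $n>6d$. Put $n'=n-2d$, so that $t=T_{n'-2d}$. We have $n'>4d$ and $d_{n'}\ge d-L$. Hence $n'-2d\ge k_{n'}+d_{n'}$, and (iii) applies at level $n'$ and time $t$.

Iterating (5.4) from level $n'-2d$ gives $D_{n'}(t)\le D\ell^{-2}$. So Lemma 5.1 applies with $j=n'$ and $\eta=\ell^{-2}$. The density of the product measure $\nu_{n'}^{\otimes N^{2d}}$ with respect to $\nu_n$ is at most $\exp\langle s,(\Delta_n-\Delta_{n'})s\rangle$. By additivity of the Rényi divergence and Lemma 5.1(a),(b),

$$\begin{aligned}H(Q_t|\nu_n)&\le N^{2d}\,\mathcal R_{\Lambda_{n'+1}}(\mu_{n',t})+\Lambda_{n'+1}\beta'+\eta(N^{2d}+\beta')\\&\le N^{2d}\big(\tfrac12\log\mathcal K_{n'}+C'_\Gamma N^{4d}+\Lambda\big)+\Lambda_{n'+1}(1+6\eta)\beta\\&\le N^{8d}+\Lambda_n\beta.\end{aligned}$$

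The last line holds for large $K$, since $\log\mathcal K_n\le C\ell\le CN^d$. As $8d=2(n-k_n)$, this proves (ii). The constant in (ii) does not depend on the one in (iii).

Since $n-k_n\le6d$, claim (ii) has the following consequences, for $t\ge T_{k_n}$ and every conditioned law with $T\ge t$:

$$\mathcal R_{\Lambda_n}(\mu_{n,t})\le\ell^q,\qquad F(t)\le X_*:=C_\Gamma N^{2(n-k_n)}+\Lambda\beta\le M+\Lambda\beta.\tag{5.5}$$

**Step 2: configurations are good.** We claim that

$$\mu_{n,T}(\mathcal G_\epsilon^c)\le e^{-2M},\qquad T\in[T_{k_n},T_n].\tag{5.6}$$

By (4.2) and (5.5), $\mu_{n,T}(\mathcal B)\le(e^{\ell^q}\nu_n(\mathcal B))^{1/\Lambda_n}$ for every $\mathcal B$. By Lemma 4.1 and (4.3), the probability that $|m_B-m_n|>\epsilon/2$ for some $i$-block $B$ is therefore at most $e^{-3M}$.

In view of (5.3), it remains to bound the probability that $|m_n(T)-\zeta_n(T)|>\epsilon/4$ by $e^{-3M}$. For $T\le T_{n-L}$ this follows from (5.4) and (4.3).

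For $T>T_{n-L}$, apply Lemma 5.2 with $j=n$, $a=T_{n-L}$, $\vartheta=1/\Gamma$ and $z=\zeta_n(T)=z_{n-L}(a)$. Bound $Y(a)$ by (5.4) and (4.1). This gives

$$\mathcal K_nE^Q|m_n(T)-z|^2\le C\gamma^LD^2(1+\beta)+C\,\Gamma^{-1}\big(1+\beta+\epsilon'F(T_{n-L})^+\big).\tag{5.7}$$

With $\epsilon'=4$ and $\Gamma\ge\Lambda$, (5.5) bounds the right side by $C(M+\beta)$. Conditioning on $|m_n(T)-z|>\epsilon/4$ thus costs at least $c\epsilon^2\mathcal K_n-M\ge3M$. This proves (5.6).

**Step 3: relaxation.** Let $Q$ be a conditioned law with $T\in[T_{k_n},T_n]$ and $\beta\le M$. On $[T_{k_n},T]$ we have $Q_t\le e^M\mu_{n,t}$. So (5.6) gives $Q_t(\mathcal G_\epsilon^c)\le e^{-M}$, and (5.5) gives $Q_t((\log^+f_t)^2)\le C\Lambda^2M^2\le M^3$. Taking $\epsilon\le\epsilon_1$, we may use Proposition 4.4, and Lemma 5.2 with $\epsilon'=2\epsilon$.

Choose an integer $L'\ge1$ with $A\Gamma\gamma^{L'}\le1$, so that $A\tau_{j-L'}\le T_j$. For $j\ge k_n$ put

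$$X_j=\sup\{F(t)^+:A\tau_j\le t\le T\},$$

with $X_j=0$ if the range is empty. By (5.5), $X_j\le X_*$.

Let $j\ge k_n+L'$ and $A\tau_j\le T$. Then $j<n$. Define $Y$ with $z=z_j(T_j)$. Lemma 5.1(a),(b) with $\eta=\frac12$ gives $Y(T_j)\le C(N^{n-j}+\beta)$. For small $\epsilon$, Lemma 5.2 with $\vartheta=A$ then gives

$$Y(t)\le C_A\big(N^{n-j}+\beta+\epsilon X_{j-L'}\big),\qquad T_j\le t\le A\tau_j.$$

Since $z$ is real, $Y$ bounds the middle term in Proposition 4.4. Inserting that proposition into (5.1) yields, on the same interval,

$$F'\le-\frac{b_j}{4C_1}\Big[F-C_A\big(N^{2(n-j)}+\beta+\epsilon X_{j-L'}\big)\Big]+E^Q\|u\|^2.$$

Integrate over $[A\tau_{j-1},A\tau_j]$, which has length at least $(1-\gamma)A\tau_j$. Fix $A\ge N$ with $e^{-(1-\gamma)A/(4C_1)}\le1/(4N^2)$. By (5.1), $F$ increases by at most $2\beta$ afterwards. Hence

$$X_j\le\frac{X_{j-1}}{4N^2}+C_A\big(N^{2(n-j)}+\beta+\epsilon X_{j-L'}\big).\tag{5.8}$$

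From now on $C_A$ is the constant in (5.8). It does not depend on $\Lambda$, $\Gamma$ or $\epsilon$. Take $\epsilon$ so small that $C_A\epsilon N^{2L'}\le\frac14$, and put

$$Z_j=2C_A\big(N^{2(n-j)}+\beta\big)+N^{2(k_n+L'-j)}X_*.$$

Then $X_j\le Z_j$ for $k_n\le j\le k_n+L'$. Since $Z_{j-1}\le N^2Z_j$, (5.8) extends this bound to all larger $j\le n$.

For $t\ge T_j$, bound $F(t)$ by $X_{j-L'}$ if $j\ge k_n+L'$, and by $X_*$ otherwise. We obtain, for $k_n\le j\le n$ and $T_j\le t\le T$,

$$F(t)\le C''_\Gamma N^{2(n-j)}+\big(2C_A+\Lambda N^{2(k_n+2L'-j)}\big)\beta.\tag{5.9}$$

Set $\Lambda_0=2C_A+1$, and require $\Lambda\ge4\Lambda_0+2$.

**Step 4: proof of (iii).** Let $k_n+d\le j\le n$ and $T=T_j$. For large $K$, the coefficient of $\beta$ in (5.9) is at most $\Lambda_0$. Write $\mu=\mu_{n,T}=f\nu_n$ and $c_j=\frac12\log\mathcal K_n+C''_\Gamma N^{2(n-j)}$.

Conditioning on $\{\log f>x\}$ gives $H(Q_T|\nu_n)\ge x$. So (5.9) implies

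$$\mu(\log f>c_j+\Lambda_0y)\le e^{-y},\qquad0\le y\le M.$$

Let $\omega=1/(\Lambda_n-1)\le1/(2\Lambda_0)$ and $\omega'=(1-\ell^{-2})\omega$. Split the integral at $\log f=c_j+\Lambda_0M$, and use (5.5) for the upper part:

$$\mu(f^{\omega'})\le2e^{\omega'c_j}+e^{-\omega\ell^{-2}M}\mu(f^\omega)\le2e^{\omega'c_j}+1.$$

Since $1+1/\omega'\le\Lambda_{n+1}$, we conclude that $\mathcal R_{\Lambda_{n+1}}(\mu)\le c_j+\Lambda\log3$. This is (iii).

**Step 5: proof of (i).** Let $T\in(T_{n-L},T_n]$, and return to (5.7).

- If $\beta\le M$, take $\epsilon'=2\epsilon$. By (5.9) with $j=n-L$, we have $\epsilon'F(T_{n-L})^+\le1+\beta$ for small $\epsilon$.
- If $\beta>M$, take $\epsilon'=4$. By (5.5), we have $\epsilon'F(T_{n-L})^+\le8\Lambda\beta$.

So every conditioned law satisfies

$$\mathcal K_nE^Q|m_n(T)-z|^2\le\delta^2(1+\beta),\qquad\delta^2=C\gamma^LD^2+C\Lambda/\Gamma.$$

Conditioning on $\{|m_n(T)-z|>x\}$ shows that this event has probability at most $\exp(1-\mathcal K_nx^2/\delta^2)$. Hence $\mathcal K_n^{1/2}\|m_n(T)-z\|_*\le C\delta$. This is at most $D/2$ if $L$ is large and $\Gamma$ is large compared with $\Lambda$.

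Each requirement on $D,L,A,\Lambda,\Gamma,\epsilon$ involves only constants earlier in this list. This completes the induction. ∎

### 5.4 Proof of Theorem 2.2

All constants are now fixed, and $C$ may depend on them. By Section 3.1, it suffices to work under $P_n$ with bounds uniform in large $n$.

Apply Lemma 5.1 with $Q=P_n$ and $\eta=\frac12$. By the symmetry between blocks,

$$E|m_j(t)-z_j(t)|^2\le C/\mathcal K_j,\qquad t\le T_j.\tag{5.10}$$

For $j=0$ this holds up to time $T_L$. Also $H(P_n|P_{n,j})\le N^{n-j}$ on $[0,T_j]$.

*(a)* If $t\le T_k$, then (5.10) gives $\operatorname{Var}m_k(t)\le C/\mathcal K_k\le C\sigma_k$. If $T_k<t\le T_L$, then $k<L$, and (5.10) with $j=0$ gives $\operatorname{Var}m_k(t)\le C/K\le C\sigma_k$.

In the remaining case, $t\in(T_{j-1},T_j]$ for some $j>\max(k,L)$. Write $\mu_{j,t}=f\nu_j$. Use (5.9) at level $j$ for costs up to $M_j$, and (5.5) for larger costs. As in Step 4, this gives

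$$\mu_{j,t}\big(\log f>\tfrac12\log\mathcal K_j+C(1+y)\big)\le e^{-y},\qquad y\ge0.$$

Let $\mu'$ be the law under $P_n$ of the configuration in $B_j$ at time $t$. Superadditivity of entropy and symmetry give $H(\mu'|\mu_{j,t})\le1$. By the entropy inequality,

$$H(\mu'|\nu_j)=H(\mu'|\mu_{j,t})+\mu'(\log f)\le\tfrac12\log\mathcal K_j+C.$$

Apply Lemma 4.3 at level $j$, with $z=z_j(t)$ and $\Phi=c|m_k-m_j|^2/\sigma_k$. For small $c$, Lemma 4.1 gives $\nu_j(e^\Phi)\le e$. With (5.10) we obtain $E|m_k(t)-m_j(t)|^2\le C\sigma_k$. Therefore

$$\operatorname{Var}m_k(t)\le C\sigma_k+C/\mathcal K_j\le C\sigma_k.$$

By (1.3) this proves (a). The case $k=0$ gives the lower bound on $R^{[\infty]}$.

*(b)* The mean $Es_0(t)$ is real. For $t\le T_j$, (5.10) and Proposition 5.3(i) show that it lies within $C\mathcal K_j^{-1/2}$ of $\zeta_j(t)$. For $j\ge L$, the function $\zeta_j$ is constant on $[T_{j-1},T_j]$. For $j<L$, it lies within $CK^{-1/2}$ of $1$.

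Thus $Es_0(t)$ oscillates by at most $CK_j^{-1/2}$ on $[T_{j-1},T_j]$. These bounds are summable, and $T_k\le N^k/K_k$. This gives convergence at the stated rate. The limit is positive by (5.3). ∎

## Appendix A. A rough logarithmic Sobolev inequality

Put $a_k=b_k-b_{k+1}$. For large $K$ we have $N^{-k}\le a_k\le CK$. For $h\in\mathbb C$, define a law on the configurations in $B_l$ by

$$\pi_{l,h}\propto\exp\Big(\sum_{k=1}^la_k\|\Pi_ks\|^2+\langle h,s\rangle\Big)d\theta.$$

Since $\Delta^{\rm in}=\sum_{k=1}^{i-1}a_k(1-\Pi_k)$, the conditional laws in the proof of Proposition 4.4 are products of the measures $\pi_{i-1,2b_i\phi_B}$.

**Lemma A.1.** *For $i\ge1$ and $h\in\mathbb C$, every $\mu$ with a smooth positive density with respect to $\pi_{i-1,h}$ satisfies*

$$H(\mu|\pi_{i-1,h})\le e^{Ci^2}(K+|h|)^{Ci}\,\mathcal I(\mu).$$

*Proof.* We first bound the Poincaré constant $c_l(h)$ of $\pi_{l,h}$ for $l<i$. A density on the circle that decreases away from one point has Poincaré constant at most $\pi^2$. To see this, apply Cauchy–Schwarz on the two monotone arcs. In particular, $c_0(h)\le\pi^2$.

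For $l\ge1$ and given $\theta$, let $h'$ be a complex Gaussian variable with mean $h+2a_lm_l$ and variance $2a_lN^{-l}$ per component. Given $h'$, the $N$ sub-blocks are independent with law $\pi_{l-1,h'}$. The density of $h'=re^{\mathrm i\alpha}$ is proportional to

$$r\exp\Big(-\frac{N^lr^2}{4a_l}+\Psi(N^lr)+\chi r\cos(\alpha-\arg h)\Big),\qquad\chi=\frac{N^l|h|}{2a_l}\le N^{2l}|h|,$$

with $\Psi$ as in Lemma 4.2.

Let $\wp$ be the density of $r$. Apply Lemma 4.2 to $\Psi$, and to the single rotator $\alpha$. It shows that $(\log\wp)'(r)/r$ is the sum of $r^{-2}$ and a decreasing function. So $\wp$ has a unique mode $r_0$. For $r\le r_0$ we have $\int_0^r\wp\le r\wp(r)$. For $r\ge r_0$ we have $(\log\wp)'(r)\le r(r^{-2}-r_0^{-2})$, which gives

$$\int_r^\infty\wp\le\frac{r_0^2}r\wp(r)\le r\wp(r).$$

Integration by parts on each side of $r_0$ yields $\operatorname{Var}_\wp\tilde g\le4\int r^2(\tilde g')^2\wp$ for smooth bounded $\tilde g$.

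For smooth $g(\theta)$, put $\bar g=E[g|h']$ and $\tilde g=E[g|r]$. Differentiating the conditional densities and using the bound on the circle gives

$$|\nabla\bar g|^2\le N^{2l}\operatorname{Var}(g|h'),\qquad\operatorname{Var}(\bar g|r)\le\pi^2r^2E\big[|\nabla\bar g|^2\big|r\big],$$

$$(\tilde g')^2\le2E\big[|\nabla\bar g|^2\big|r\big]+2\chi^2\operatorname{Var}(\bar g|r).$$

The decomposition of variance now yields

$$\operatorname{Var}g\le E\Big[\big(1+CN^{2l}(r^2+\chi^2r^4)\big)\operatorname{Var}(g|h')\Big].$$

Tensorizing over the sub-blocks, we get

$$c_l(h)\le CN^{6l}(1+|h|)^2\,\sup_\theta E\big[(1+|h'|)^4c_{l-1}(h')\,\big|\,\theta\big].$$

Given $\theta$, the $L^{6i}$-norm of $K+i+|h'|$ is at most $C(K+i+|h|)$. Induction on $l$ gives $c_l(h)\le e^{Ci(l+1)}(K+i+|h|)^{6l}$.

It remains to pass to entropy. On a flat torus, the HWI inequality [18] states that $H\le W_2\sqrt{\mathcal I}+\frac\varkappa2W_2^2$ when the potential has Hessian at least $-\varkappa$. Here $\varkappa\le C(K+|h|)$ and $W_2^2\le\pi^2N^i$. So $H\le\mathcal I+a'$ with $a'=CN^i(K+|h|)$.

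By Rothaus' lemma [1, Section 5.1], this inequality and the Poincaré inequality together imply

$$H\le\Big(1+\tfrac14(a'+2)\,c_{i-1}(h)\Big)\mathcal I.$$

This proves the lemma. ∎
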